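\documentclass[a4paper]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=false, linktocpage=true]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\fr}{fr}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\renewcommand{\L}{\mathcal L}
\newcommand{\Pp}{\mathcal P^+}
\newcommand{\Pm}{\mathcal P^-}
\newcommand{\Up}{\mathcal U^+}
\newcommand{\Um}{\mathcal U^-}
\newcommand{\Upp}{\mathcal U^+_{>0}}
\newcommand{\bs}{\smallsetminus}
\newcommand{\defin}{\emph}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{fact}[teo]{Fact}
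\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\begin{document}

\title[Parametrizing positive representations by pivots]{Parametrizing transverse and positive framed representations by unipotent pivots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O.~Guichard, E.~Rogozinnikov and A.~Wienhard parametrized the framed representations of a punctured surface group that are transverse to an ideal triangulation, and those that are $\Theta$-positive. We give a short proof of both parametrizations. It uses one operation: a transverse pair of flags is moved by the unique unipotent element that fixes one flag and sends the other to a prescribed place. This operation commutes with the Levi subgroup, so two formulas give equivariant coordinates. The positive case follows by restricting these coordinates. It requires only that the positive semigroup is a connected component of the set of transverse unipotent elements.
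\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

V.~Fock and A.~Goncharov~\cite{FG} used Lusztig's total positivity~\cite{Lus} to describe positive framed representations of punctured surface groups into split real Lie groups. Their coordinates are attached to an ideal triangulation of the surface. Noncommutative coordinates of the same kind for maximal symplectic representations were constructed in~\cite{AGRW}. Both situations are instances of the $\Theta$-positivity of O.~Guichard and A.~Wienhard~\cite{GW}.

The general parametrization is due to O.~Guichard, E.~Rogozinnikov and A.~Wienhard~\cite{GRW}; an account for classical Hermitian groups is given in~\cite{R}. Their proof translates framed representations into local systems on a tree. It builds such a local system from left turns, right turns and edge crossings, and then modifies it to make it invariant under the fundamental group. Positivity is handled with the principal $\mathfrak{sl}_2$, properties of diamonds and of positive tuples, and flips of triangulations. In this article we give a direct proof that needs none of these tools.

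Let us state the results. Let $S$ be a punctured surface with $p_e\geq 0$ punctures on its boundary, and let $\T$ be an ideal triangulation of $S$. Let $G$ be a connected semisimple Lie group and $\Pp$ a self-opposite parabolic subgroup, with unipotent radical $\Up$ and Levi factor $\L$. We write $\Up_*\subset\Up$ for the open subset describing pairwise transverse triples of flags.

\begin{teo}[\cite{GRW}]\label{intro:transverse}
There is a homeomorphism
$$\Rep^{\fr}_\T(\pi_1(S),G)\cong\bigl((\Up_*)^{p_e-2\chi(S)}\times\L^{1-\chi(S)}\bigr)/\L,$$
where the left side is the space of $\T$-transverse framed representations, and $\L$ acts by simultaneous conjugation.
\end{teo}

Suppose now that $G$ has a positive structure with semigroup $\Upp$, and let $\L_0$ be the normalizer of $\Upp$ in $\L$.

\begin{teo}[\cite{GRW}]\label{intro:positive}
There is a homeomorphism
$$\Rep^{\fr}_+(\pi_1(S),G)\cong\bigl((\Upp)^{p_e-2\chi(S)}\times\L_0^{1-\chi(S)}\bigr)/\L_0,$$
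where the left side is the space of positive framed representations, and $\L_0$ acts by simultaneous conjugation.
\end{teo}

We also recover the two reformulations of Theorem~\ref{intro:positive} in terms of cones that are given in~\cite{GRW}, and the homotopy type $K_0^{1-\chi(S)}/K_0$, where $K_0$ is a maximal compact subgroup of $\L_0$. The comparison with non-framed representations in~\cite[Section~8]{GRW} is a separate result, which we do not treat.

The idea is the following. A \defin{pinning} of a transverse pair of flags is an element of $G$ that sends the standard pair to it. If one flag of the pair is replaced, a unique unipotent element corrects the pinning; we call this a \defin{pivot}. Pivots connect all oriented sides of a triangle, so a single pinning spreads over a fundamental polygon. Then each triangle is described by an element of $\Up_*$ and each side pairing by an element of $\L$. Pivots involve no choice, so these parameters are $\L$-equivariant. In contrast, crossing an edge with a fixed lift $\omega$ of the longest Weyl element, as in~\cite{GRW}, conjugates the next parameter by $\omega\ell\omega^{-1}$ rather than by $\ell\in\L$, and this twist still has to be undone. For Theorem~\ref{intro:positive}, the main point is that pivots preserve positivity (Lemma~\ref{lem:pivot}).

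Several ingredients come from earlier work. The use of a fundamental polygon is taken from~\cite{GRW}. For complete flags, pinnings and their gluing are used in~\cite[Section~6]{FG} and~\cite{GS}, and the former also attaches six pinnings to a triangle. A pivot is the elementary case of the slithering map of F.~Bonahon and G.~Dreyer~\cite{BD}. The cyclic invariance of positive tuples, which we obtain along the way, is known from~\cite{GW,GLW}, and arguments by connectedness and dilation appear in~\cite[Section~2]{GLW}. Proposition~\ref{prop:local} is a variant of the quadrilateral criterion in~\cite[Section~6]{GRW}; see also the cutting and gluing lemma of~\cite{FTWZ}. Our contribution is to reduce both theorems to pivots and to prove directly that pivots preserve positivity.

\subsection*{Structure of the paper:}
Section~\ref{sec:prelim} introduces pivots and proves their two properties, equivariance and positivity. Sections~\ref{sec:top} and~\ref{sec:framed} describe framed representations in terms of a fundamental polygon. Theorem~\ref{intro:transverse} is proved in Section~\ref{sec:param} and Theorem~\ref{intro:positive} in Section~\ref{sec:positive}. Section~\ref{sec:homotopy} deduces the descriptions by cones and the homotopy type. Section~\ref{sec:example} illustrates the coordinates for $\SL_2(\R)$.

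\section{Preliminaries on flags and pinnings}\label{sec:prelim}

\subsection{Flag varieties}

Let $\Pp$ and $\Pm$ be the opposite parabolic subgroups of $G$ defined by a set $\Theta$ of simple roots, and assume that they are conjugate. Let $\mathcal U^\pm$ be their unipotent radicals and $\L=\Pp\cap\Pm$. Points of $\F=G/\Pp$ are called \defin{flags}, and $f^\pm$ denotes the flag with stabilizer $\mathcal P^\pm$.

A pair of flags is \defin{transverse} if it lies in the orbit $G\cdot(f^+,f^-)\cong G/\L$. This relation is symmetric and open. Let $\Omega^\pm$ be the set of flags transverse to $f^\pm$. We use the standard fact that
$$\Up\to\Omega^+,\ u\mapsto uf^-\qquad\text{and}\qquad\Um\to\Omega^-,\ v\mapsto vf^+$$
are homeomorphisms. The set
$$\Up_*=\{u\in\Up\mid uf^-\in\Omega^-\}$$
is open in $\Up$ and invariant under conjugation by $\L$. In the notation of~\cite{GRW}, one has $f^-=\omega\Pp$ and $\Up_*=\Up\cap\Pm\omega\Pm$.

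\subsection{Pivots and triples of flags}

\begin{df}
A \defin{pinning} of a transverse pair $(a,b)$ is an element $g\in G$ with $g(f^+,f^-)=(a,b)$. If $c$ is transverse to $a$, there is a unique $u\in\Up$ such that $gu$ is a pinning of $(a,c)$. If $c$ is transverse to $b$, there is a unique $v\in\Um$ such that $gv$ is a pinning of $(c,b)$. We call $gu$ and $gv$ the \defin{pivots} of $g$ to these pairs.
\end{df}

The pinnings of a given pair form a coset $g\L$. Pivots depend continuously on $(g,c)$. Since $\L$ normalizes $\mathcal U^\pm$, they commute with left multiplication by $G$ (acting also on the flags) and with right multiplication by $\L$.

For a map $F$ with values in $\F$, a pinning \defin{at} $(x,y)$ means a pinning of $F(x,y):=(F(x),F(y))$.

\begin{lem}\label{lem:triangle}
For each ordered pair $s$ of distinct elements of a three-element set $\{x,y,z\}$, there is a continuous map $m_s\colon\Up_*\to G$ with the following properties.
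\begin{enumerate}
\item If $(F(x),F(y),F(z))=g(f^+,f^-,uf^-)$, then $gm_s(u)$ is a pinning at $s$.
\item $m_s(\ell u\ell^{-1})=\ell m_s(u)\ell^{-1}$ for all $\ell\in\L$.
\end{enumerate}
\end{lem}

\begin{proof}
Consecutive terms of the sequence
\begin{equation}\label{hexagon}
(x,y),\quad(z,y),\quad(z,x),\quad(y,x),\quad(y,z),\quad(x,z)
\end{equation}
differ in one entry. Place the flags $f^+,f^-,uf^-$ at $x,y,z$. Start with the pinning $1$ at $(x,y)$, pivot along~\eqref{hexagon}, and let $m_s(u)$ be the pinning obtained at $s$. The same pivots, applied to the triple $g(f^+,f^-,uf^-)$ and the pinning $g$, give $gm_s(u)$. Applied to the triple $\ell(f^+,f^-,uf^-)=(f^+,f^-,\ell u\ell^{-1}f^-)$ and the pinning $\ell\cdot1\cdot\ell^{-1}=1$, they give $\ell m_s(u)\ell^{-1}$.
\end{proof}

\subsection{Positive structures}\label{sec:order}

The rest of this section is needed only for Theorem~\ref{intro:positive}. As in~\cite[Definition~2.1]{GLW}, a \defin{positive structure} is a semigroup $\Upp\subset\Up$ which is a connected component of $\Up_*$. The $\Theta$-positive semigroups have this property by~\cite[Theorems~1.3 and~1.4]{GW}.

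The group $\L$ permutes the components of $\Up_*$. Hence the normalizer $\L_0$ of $\Upp$ in $\L$ contains the identity component of $\L$, and is open. Define a relation on $\Omega^+$ by
$$uf^-<u'f^-\iff u^{-1}u'\in\Upp\qquad(u,u'\in\Up).$$

\begin{lem}\label{lem:order}
\begin{enumerate}
\item The relation $<$ is transitive and invariant under $\Up$ and $\L_0$. If $\ell\in\L$ and some pair satisfies both $a<b$ and $\ell a<\ell b$, then $\ell\in\L_0$.
\item The pairs with $a<b$ form an open and closed subset of the space of transverse pairs in $\Omega^+\times\Omega^+$.
\item For $c\in\Omega^+$, the sets $\{a\mid c<a\}$ and $\{b\mid b<c\}$ are connected and have $f^+$ in their closures.
\end{enumerate}
\end{lem}

\begin{proof}
The flags $uf^-$ and $u'f^-$ are transverse exactly when $u^{-1}u'\in\Up_*$. So (1) and (2) hold because $\Upp$ is a semigroup and a component of $\Up_*$.

For (3), we may assume $c=f^-$ by $\Up$-invariance. The two sets are then the connected subsets $(\Upp)^{\pm1}f^-$ of $\Omega^-$. Take $h$ in the Cartan subspace such that the roots in $\Theta$ are positive on $h$ and the other simple roots vanish on $h$. The elements $\lambda_t=\exp(th)$ lie in $\L_0$, so they preserve both sets. For $v\in\Um$ we have $\lambda_tvf^+=\lambda_tv\lambda_t^{-1}f^+\to f^+$ as $t\to+\infty$.
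\end{proof}

\subsection{Positive pinnings}

Let $Z$ be a finite cyclically ordered set with at least three elements, and let $F\colon Z\to\F$ be a map.

\begin{df}\label{df:pospin}
Let $x\neq y$ be in $Z$, and list $Z$ in cyclic order as $x,w_1,\dots,w_k$. A pinning $g$ at $(x,y)$ is \defin{positive for $Z$} if the flags $g^{-1}F(w_i)$ lie in $\Omega^+$ and
$$g^{-1}F(w_1)<\dots<g^{-1}F(w_k).$$
We say that $F$ is \defin{positive on $Z$} if some pair has a positive pinning.
\end{df}

In this case the flags are pairwise transverse, so all pivots are defined.

\begin{lem}\label{lem:pivot}
Let $g$ be a pinning at $(x,y)$ which is positive for $Z$.
\begin{enumerate}
\item For every $y'\neq x$, the pivot of $g$ to $(x,y')$ is positive for $Z$.
\item If the predecessor $x'$ of $x$ is not $y$, the pivot of $g$ to $(x',y)$ is positive for $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the $\Up$-invariance of $<$. For (2), we may assume $g=1$. Put $c_i=F(w_i)$. Then $F(x)=f^+$ and $c_1<\dots<c_k=F(x')$, and $f^-=F(y)$ is one of $c_1,\dots,c_{k-1}$. Choose $c_0<c_1$ and set
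$$A=\{(a,b)\in\Omega^+\times\Omega^+\mid c_{k-1}<a,\ b<c_1\}\;\cup\;\{(f^+,c_0),\,(c_k,f^+)\}.$$
By Lemma~\ref{lem:order}(3), the first set is connected and the two additional points lie in its closure. So $A$ is connected.

For $(a,b)\in A$, the flags $a,b,c_1,\dots,c_{k-1}$ are pairwise transverse: either two of them are comparable for $<$, or one is $f^+$ and the other lies in $\Omega^+$. In particular $a$ is transverse to $f^-$, so $a=v_af^+$ for a unique $v_a\in\Um$. It follows that
$$v_a^{-1}b,\quad v_a^{-1}c_1,\quad\dots,\quad v_a^{-1}c_{k-1}$$
are pairwise transverse flags in $\Omega^+$, depending continuously on $(a,b)\in A$. This sequence is increasing at $(f^+,c_0)$, where $v_a=1$. By Lemma~\ref{lem:order}(2) it is increasing on all of $A$. At $(c_k,f^+)$, this says that the pivot $v_{c_k}$ is positive for $Z$.
\end{proof}

\begin{cor}\label{cor:coset}
Let $F$ be positive on $Z$, and let $x\neq y$ be in $Z$. The pinnings at $(x,y)$ that are positive for $Z$ form a coset $g\L_0$. If $Z'\subset Z$ contains $x$, $y$ and at least one more point, then a pinning at $(x,y)$ is positive for $Z'$ if and only if it is positive for $Z$.
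\end{cor}

\begin{proof}
The two moves of Lemma~\ref{lem:pivot} lead from any ordered pair to any other, so a positive pinning at $(x,y)$ exists. Such pinnings form a coset by Lemma~\ref{lem:order}(1). By transitivity of $<$, the coset for $Z$ is contained in the coset for $Z'$, so the two are equal.
\end{proof}

\begin{rem}
For $y=w_1$, Definition~\ref{df:pospin} reads
$$(F(x),F(w_1),\dots,F(w_k))=g(f^+,f^-,u_1f^-,\dots,u_1\cdots u_{k-1}f^-),\qquad u_i\in\Upp.$$
This is the definition of a positive tuple in~\cite{GRW}. By Corollary~\ref{cor:coset}, it holds for one, and then every, starting point $x$ exactly when $F$ is positive on $Z$.
\end{rem}

\section{Topological data}\label{sec:top}

\subsection{Surfaces and triangulations}

Let $\bar S$ be a compact connected oriented surface, and let $P$ be a nonempty finite subset that meets every boundary component. Put $S=\bar S\bs P$ and $p_e=\#(P\cap\partial\bar S)$. We assume only that $S$ has an \defin{ideal triangulation} $\T$, that is, a triangulation of $\bar S$ with vertex set $P$. Self-folded triangles are allowed.

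Realize $\T$ by geodesics in a complete hyperbolic structure of finite area with geodesic boundary. Then $\T$ lifts to a triangulation $\tilde\T$ of the universal cover $\tilde S\subset\HH^2$. Its vertex set $\tilde P\subset\partial_\infty\HH^2$ has a cyclic order, which is preserved by $\pi_1(S)$. A \defin{polygon} is a finite union of triangles of $\tilde\T$ with connected interior. Every finite subset of $\tilde P$ is contained in the vertex set of a polygon.

Let $\T$ have $N$ triangles and $E$ internal edges. The surface retracts onto the dual graph of $\T$, so $N-E=\chi(S)$. Also $3N=2E+p_e$. Hence
$$N=p_e-2\chi(S),\qquad r:=E-(N-1)=1-\chi(S).$$

\subsection{A fundamental polygon}\label{sec:polygon}

Lifting a spanning tree of the dual graph gives a polygon $\Pi$ with $N$ triangles, whose translates tile $\tilde S$. Each of the $r$ internal edges outside the tree lifts to two sides $e_j$ and $\gamma_je_j$ of $\Pi$. The elements $\gamma_1,\dots,\gamma_r$ freely generate $\pi_1(S)$. The other sides of $\Pi$ lie in $\partial\tilde S$.

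Fix a side $d_1$ of $\Pi$. Number the triangles $t_1,\dots,t_N$ of $\Pi$ so that $t_1$ contains $d_1$ and, for $i\geq2$, the triangle $t_i$ is attached to $t_1\cup\dots\cup t_{i-1}$ along an edge $d_i$. Step $i$ adds one vertex $z_i$ and two edges.

The edges $d_1,\dots,d_N$ lie over distinct edges of $\T$. So we can orient all edges of $\tilde\T$ in a $\pi_1(S)$-invariant way such that $d_i=(x_i,y_i)$ with $(x_i,y_i,z_i)$ in cyclic order. From now on, edges are ordered pairs of vertices.

\section{Framed representations}\label{sec:framed}

\begin{df}
A \defin{framed homomorphism} is a pair $(\rho,F)$, where $\rho\colon\pi_1(S)\to G$ is a homomorphism and $F\colon\tilde P\to\F$ is $\rho$-equivariant. It is \defin{$\T$-transverse} if $F(e)$ is a transverse pair for every edge $e$ of $\tilde\T$. These pairs form a space $\Hom^{\fr}_\T(\pi_1(S),G)$, with the topology of pointwise convergence. Its quotient by the action $g(\rho,F)=(g\rho g^{-1},gF)$ of $G$ is $\Rep^{\fr}_\T(\pi_1(S),G)$.
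\end{df}

\begin{lem}\label{lem:polygon}
Restriction to $\Pi$ identifies $\Hom^{\fr}_\T(\pi_1(S),G)$ homeomorphically with the space of the following data:
\begin{itemize}
\item a map $F$ from the vertices of $\Pi$ to $\F$, transverse on every edge of $\Pi$;
\item elements $\rho(\gamma_1),\dots,\rho(\gamma_r)\in G$ with $\rho(\gamma_j)F(e_j)=F(\gamma_je_j)$.
\end{itemize}
\end{lem}

\begin{proof}
Such data determine $\rho$, since the $\gamma_j$ are free generators. Define $F$ on the vertices of the tile $\gamma\Pi$ by $F(\gamma p)=\rho(\gamma)F(p)$. By the second condition, adjacent tiles $\gamma\Pi$ and $\gamma\gamma_j\Pi$ give the same flags on their common side $\gamma\gamma_je_j$. The tiles at a given vertex are connected to each other through sides ending at that vertex, so $F$ is well defined. This construction is continuous and inverse to restriction.
\end{proof}

To pass to quotients we use the following standard remark.

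\begin{lem}\label{lem:slice}
Let a Lie group $H$ act continuously on a space $Y$, let $B\subset H$ be a closed subgroup, and let $p\colon Y\to H/B$ be continuous and equivariant. If $X$ is the fiber over the base point, then $X/B\to Y/H$ is a homeomorphism.
\end{lem}

\begin{proof}
The map is a continuous bijection. Its inverse is locally induced by $y\mapsto\sigma(p(y))^{-1}y$, where $\sigma$ is a local section of $H\to H/B$.
\end{proof}

\section{Parametrization of transverse framed representations}\label{sec:param}

Let $X\subset\Hom^{\fr}_\T(\pi_1(S),G)$ be the subspace where $F(d_1)=(f^+,f^-)$. Lemma~\ref{lem:slice}, applied to $(\rho,F)\mapsto F(d_1)$, gives $\Rep^{\fr}_\T(\pi_1(S),G)\cong X/\L$. So Theorem~\ref{intro:transverse} follows from the next statement.

\begin{teo}\label{thm:coordinates}
There is an $\L$-equivariant homeomorphism $X\to(\Up_*)^N\times\L^r$, where $\L$ acts on the target by simultaneous conjugation.
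\end{teo}

\begin{proof}
We choose the data of Lemma~\ref{lem:polygon} one at a time. Along the way we construct a pinning $g_e$ at every edge $e$ of $\Pi$, starting with $g_{d_1}=1$.

At step $i=1,\dots,N$, the pinning $g_{d_i}$ is already known. The flag $F(z_i)$ can be any flag transverse to both flags of $F(d_i)$. Equivalently,
\begin{equation}\label{eq:u}
F(z_i)=g_{d_i}u_if^-\qquad\text{for a unique, arbitrary }u_i\in\Up_*.
\end{equation}
For the two new edges $e$, put $g_e=g_{d_i}m_e(u_i)$, using Lemma~\ref{lem:triangle} with $(x,y,z)=(x_i,y_i,z_i)$.

After step $N$, each $\rho(\gamma_j)$ can be any element sending $F(e_j)$ to $F(\gamma_je_j)$. Equivalently,
\begin{equation}\label{eq:l}
\rho(\gamma_j)=g_{\gamma_je_j}\,\ell_j\,g_{e_j}^{-1}\qquad\text{for a unique, arbitrary }\ell_j\in\L.
\end{equation}

Thus $(\rho,F)\mapsto(u_1,\dots,u_N,\ell_1,\dots,\ell_r)$ is a bijection, and the formulas show that it is continuous in both directions. Now conjugate all $u_i$ and $\ell_j$ by $\ell\in\L$. By Lemma~\ref{lem:triangle}(2), every $g_e$ is conjugated by $\ell$. So \eqref{eq:u} and~\eqref{eq:l} give $(\ell\rho\ell^{-1},\ell F)$.
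\end{proof}

\section{Positive framed representations and their parametrization}\label{sec:positive}

In this section $G$ has a positive structure. Positivity for a triangle or a polygon means positivity for its vertex set.

\begin{df}
A map $F\colon\tilde P\to\F$ is \defin{positive} if it is positive on every subset with three or four elements. The classes of framed homomorphisms $(\rho,F)$ with $F$ positive form the subspace $\Rep^{\fr}_+(\pi_1(S),G)$ of $\Rep^{\fr}_\T(\pi_1(S),G)$.
\end{df}

The condition on triples follows from the one on quadruples unless $S$ is a triangle. Since orbit maps are open, the subspace topology agrees with the quotient topology from the space of positive framed homomorphisms.

\begin{prop}\label{prop:local}
A map $F\colon\tilde P\to\F$ is positive if and only if every edge of $\tilde\T$ has a pinning that is positive for each triangle adjacent to it. In that case, a pinning of an edge that is positive for one adjacent triangle is also positive for the other.
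\end{prop}

\begin{proof}
If $F$ is positive, both assertions follow from Corollary~\ref{cor:coset}, applied to the three or four vertices of the triangles adjacent to the edge.

For the converse, it suffices to show that $F$ is positive on every polygon $Q$. We use induction on the number of triangles; one triangle is covered by the hypothesis. Write $Q=Q'\cup t$, where the triangle $t$ is attached to the polygon $Q'$ along $e=(x,y)$. Let $g$ be a pinning at $e$ that is positive for both adjacent triangles. By induction and Corollary~\ref{cor:coset}, it is positive for $Q'$. In the list of the vertices of $Q$ following $x$, the vertex $y$ separates the other vertices of $Q'$ from the third vertex of $t$. So the increasing chains for $Q'$ and for $t$ join at $g^{-1}F(y)=f^-$, and $g$ is positive for $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:positive}]
Let $X_+\subset X$ correspond to $(\Upp)^N\times\L_0^r$ under Theorem~\ref{thm:coordinates}. We claim that
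$$(\rho,F)\in X_+\iff F\text{ is positive and }u_1\in\Upp.$$
This rests on two observations.
\begin{enumerate}[(a)]
\item By~\eqref{eq:u}, $u_i\in\Upp$ if and only if $g_{d_i}$ is positive for $t_i$. In that case the pinnings $g_e$ of all three sides of $t_i$ are positive for $t_i$, because each step of~\eqref{hexagon} is one of the moves in Lemma~\ref{lem:pivot}.
\item Assume that all $u_i$ lie in $\Upp$, and let $t$ be the triangle of $\Pi$ adjacent to $e_j$. Then $\gamma_jt$ is the triangle outside $\Pi$ adjacent to $\gamma_je_j$. By (a), \eqref{eq:l} and the equivariance of $F$, the pinning $\rho(\gamma_j)g_{e_j}=g_{\gamma_je_j}\ell_j$ is positive for $\gamma_jt$. So, by Corollary~\ref{cor:coset}, $\ell_j\in\L_0$ if and only if $g_{\gamma_je_j}$ is positive for $\gamma_jt$.
\end{enumerate}

Let $(\rho,F)\in X_+$. By (a) and (b), $g_e$ is positive for each triangle adjacent to $e$ whenever $e$ is a diagonal of $\Pi$, a side of $\Pi$ in $\partial\tilde S$, or one of the sides $\gamma_je_j$. Every edge of $\tilde\T$ is a translate of one of these. So $F$ is positive by Proposition~\ref{prop:local}.

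Conversely, let $F$ be positive and $u_1\in\Upp$. For $i\geq2$, the edge $d_i$ is a side of an earlier triangle, for which $g_{d_i}$ is positive by induction and (a). By Proposition~\ref{prop:local} it is positive for $t_i$, so $u_i\in\Upp$. In the same way $g_{\gamma_je_j}$ is positive for the triangle outside $\Pi$, so $\ell_j\in\L_0$ by (b). This proves the claim.

Every positive framed homomorphism is moved into $X_+$ by the inverse of a pinning at $d_1$ that is positive for $t_1$. So the image of $X_+$ in $X/\L$ is $\Rep^{\fr}_+(\pi_1(S),G)$. If $\ell\in\L$ sends a point of $X_+$ into $X_+$, it conjugates $u_1$ into $\Upp$, so $\ell\in\L_0$. Finally, $X_+$ is open in $X$ and $X\to X/\L$ is an open map. Hence $X_+/\L_0\to\Rep^{\fr}_+(\pi_1(S),G)$ is a homeomorphism.
\end{proof}

\section{Cones and the homotopy type}\label{sec:homotopy}

This is the only section that uses the structure theory of $\Theta$-positivity. We adopt the setting of~\cite{GW}, in which $G$ has finite center. The following is~\cite[Theorem~1.3]{GW} together with Proposition~3.7 of the 2022 preprint version of that paper.

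\begin{fact}\label{fact:cones}
For $\beta\in\Theta$ there are $\L_0$-invariant convex cones $\mathring c_\beta$, each open in a subspace of the Lie algebra of $\Up$, and integers $n_\beta\geq1$ with the following properties.
\begin{enumerate}
\item A product of exponentials gives an $\L_0$-equivariant homeomorphism $\prod_{\beta\in\Theta}(\mathring c_\beta)^{n_\beta}\to\Upp$.
\item The group $\L_0$ acts transitively on $C=\prod_{\beta\in\Theta}\mathring c_\beta$, and the stabilizer $K_0$ of a point $o\in C$ is a maximal compact subgroup of $\L_0$.
\end{enumerate}
\end{fact}

\begin{cor}
The space $\Rep^{\fr}_+(\pi_1(S),G)$ is homeomorphic to each of
$$\Bigl(\prod_{\beta\in\Theta}(\mathring c_\beta)^{n_\beta N}\times\L_0^{r}\Bigr)\Big/\L_0\qquad\text{and}\qquad\Bigl(\prod_{\beta\in\Theta}(\mathring c_\beta)^{n_\beta N-\chi(S)}\times K_0^{r}\Bigr)\Big/K_0,$$
where $N=p_e-2\chi(S)$ and $r=1-\chi(S)$. It has a strong deformation retract homeomorphic to $K_0^{r}/K_0$.
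\end{cor}

\begin{proof}
The first description follows from Theorem~\ref{intro:positive} and Fact~\ref{fact:cones}(1). Apply Lemma~\ref{lem:slice} to the projection onto one copy of $C=\L_0/K_0$. This removes that copy and replaces the acting group by $K_0$. The Cartan decomposition $\L_0=\exp(\mathfrak p)K_0$ gives a $K_0$-equivariant homeomorphism
$$\L_0\to C\times K_0,\qquad\exp(\xi)k\mapsto(\exp(\xi)o,k).$$
So $\mathring c_\beta$ now occurs $n_\beta N-1+r=n_\beta N-\chi(S)$ times, which gives the second description. Contracting each cone linearly to the corresponding component of $o$ commutes with $K_0$, and gives the retraction.
\end{proof}

\section{Example: \texorpdfstring{$G=\SL_2(\R)$}{G=SL(2,R)}}\label{sec:example}

Here $\F=\R\cup\{\infty\}$, $f^+=\infty$ and $f^-=0$, and $<$ is the usual order on $\R$. For $u=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ with $a\neq0$, the first three pivots of~\eqref{hexagon} give
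$$m_{(z,y)}(u)=\begin{pmatrix}1&0\\a^{-1}&1\end{pmatrix},\qquad m_{(z,x)}(u)=\begin{pmatrix}1&-a\\a^{-1}&0\end{pmatrix},\qquad m_{(y,x)}(u)=\begin{pmatrix}0&-a\\a^{-1}&0\end{pmatrix}.$$
The last matrix lifts the nontrivial Weyl element. It varies with $u$, and this is why it can be equivariant while a fixed lift is not.

Attach a second triangle along $(z,y)$, with parameter $b\neq0$. By~\eqref{eq:u}, its new vertex carries the flag $ab/(a+b)$. The element $\diag(s,s^{-1})$ multiplies both $a$ and $b$ by $s^2$. So the positive framed representations of a quadrilateral are parametrized by $b/a>0$, which is the classical cross-ratio coordinate.

\end{document}
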